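\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newcommand{\MM}{{\mathcal M}}
\newcommand{\BR}{{\mathbb R}}
\newcommand{\dyw}{\operatorname{div}}
\newcommand{\ve}{\varepsilon}
\newcommand{\Lip}{\mathrm{Lip}_c(\Omega)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{On the well-posedness of very singular parabolic equations with concentrated initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
{\bf Abstract}
\end{center}
{\small
Let $\Omega\subset\BR^d$ be open and bounded, and let $1<p<2$. We study the Cauchy--Dirichlet problem for the evolution $p$-Laplace equation, and for strongly monotone equations of the same growth with measurable coefficients, when the initial datum is a bounded signed measure $\nu$. Our main concern is the range $p\le 2d/(d+1)$, in which there is no fundamental solution. We prove that the problem has exactly one solution if $\nu$ charges no set of Hausdorff dimension at most $d-p/(2-p)$. For this class of equations the bound is optimal: uniqueness can fail for a measure carried by a set of exactly this dimension.}

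\section{Introduction}
\label{sec1}

Fix a bounded open set $\Omega\subset\BR^d$ and numbers $T>0$, $p\in(1,2)$, and write $Q=(0,T)\times\Omega$. Let $a:Q\times\BR^d\to\BR^d$ be a Carath\'eodory function with $a(t,x,0)=0$ such that, for some $\Lambda\ge1$ and all $\xi\neq\xi'$,
\begin{align}
(a(t,x,\xi)-a(t,x,\xi'))\cdot(\xi-\xi')&\ge\Lambda^{-1}(|\xi|+|\xi'|)^{p-2}|\xi-\xi'|^2,\label{A1}\\
|a(t,x,\xi)-a(t,x,\xi')|&\le\Lambda(|\xi|+|\xi'|)^{p-2}|\xi-\xi'|.\label{A2}
\end{align}
The choice $a=|\xi|^{p-2}\xi$ gives the $p$-Laplacian $\Delta_p$.

Droniou, Porretta and Prignet \cite{DPP} proved that the Cauchy--Dirichlet problem for $u_t-\dyw a(t,x,\nabla u)=\mu$ has a unique renormalized solution whenever the bounded measure $\mu$ is diffuse, that is, vanishes on sets of zero parabolic $p$-capacity. Such measures are well understood. By \cite{DPP} and a theorem of Klimsiak and Rozkosz \cite{KR}, which completes a result of \cite{PPP}, they are exactly the bounded measures that are sums of an integrable function and an element of the dual of the energy space. Much less is known about measures with a part concentrated on a set of zero capacity. For $p>(2d+1)/(d+1)$, existence was proved by Petitta \cite{Pe} and stability by Bidaut-V\'eron and Nguyen \cite{BN}. Both papers leave uniqueness open.

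The basic concentrated measures are $\delta_{t_0}\otimes\nu$ with $\nu$ singular with respect to Lebesgue measure (see \cite[Section 2]{DPP}). After a shift of time they lead to the problem
\begin{equation}
\label{P}
\begin{cases}
u_t-\dyw a(t,x,\nabla u)=0&\mbox{in }Q,\\
u=\nu&\mbox{on }\{0\}\times\Omega,\\
u=0&\mbox{on }(0,T)\times\partial\Omega,
\end{cases}
\end{equation}
where $\nu$ belongs to the space $\MM_b(\Omega)$ of bounded signed Radon measures. The question whether $\nu$ determines $u$ goes back to the work of DiBenedetto and Herrero \cite{DH1,DH2} on $\Delta_p$ in $\BR^d$. They obtained uniqueness for locally integrable data, and existence for nonnegative measures if $p>2d/(d+1)$. For a Dirac mass and $p>2$, uniqueness is due to Kamin and V\'azquez \cite{KV}. If $p\le2d/(d+1)$, the Barenblatt solution does not exist and solutions need not be locally bounded, so that existence is a problem as well.

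For the equation $u_t=\Delta u^m$ these matters were settled long ago. If $0<m\le(d-2)/d$, a Dirac mass is not an admissible datum (Brezis and Friedman \cite{BF}), and the admissible nonnegative measures are those that vanish on sets of zero Bessel capacity $C_{2,1/(1-m)}$ (Pierre \cite{Pi2}). Uniqueness proofs for that equation use the Newtonian potential of the solution (see \cite{Pi1}), a device which is not available for $\Delta_p$. In the stationary case, uniqueness of renormalized solutions for general measures has recently been proved by Hara \cite{H} for $\Delta_p$, and by De Filippis, Kuusi and Mingione \cite{DKM} for asymptotically homogeneous operators with $p>2$. Both proofs rely on homogeneity in $u$, which the parabolic equation lacks.

In this paper we show that (\ref{P}) has exactly one solution, for every $p\in(1,2)$, provided that
\begin{equation}
\label{D}
|\nu|(E)=0\quad\mbox{for every Borel set $E\subset\Omega$ with}\quad\dim_HE\le\alpha_*:=d-\frac{p}{2-p}.
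\end{equation}
The case of main interest is $p\le2d/(d+1)$, that is, $\alpha_*\ge0$. Since $\alpha_*<d-1$, bounded measures with a density on a hypersurface are always allowed. If $p>2d/(d+1)$, condition (\ref{D}) is void. The proof uses neither homogeneity nor regularity theory. In Section \ref{sec3} we show that for every $p\le2d/(d+1)$ the inequality in (\ref{D}) cannot be made strict.

The operator in our example is not homogeneous, and we do not decide whether uniqueness persists at the critical dimension for $\Delta_p$ itself. Nor do we treat concentrated measures that are spread out in time.

\section{Main result}
\label{sec2}

We write $\|\cdot\|_1$ for the norm in $L^1(\Omega)$, $p'=p/(p-1)$, and $\Lip$ for the Lipschitz functions with compact support in $\Omega$. Narrow convergence means convergence against bounded continuous functions on $\Omega$. Cubes are closed and parallel to the axes, and $RB$ is the cube $B$ dilated $R$ times about its centre. Unless we say otherwise, $C$ denotes constants depending only on $d,p,\Lambda$. We abbreviate $a(t,x,\nabla u)$ to $a(\nabla u)$, and we put $a=|\xi|^{p-2}\xi$ for $t\ge T$.

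By a weak solution on $[s,\infty)$ we mean a bounded function $u\in C([s,\infty);L^2(\Omega))$ which belongs to $L^p(s,t;W^{1,p}_0(\Omega))$ for all $t>s$ and satisfies $u_t=\dyw a(\nabla u)$ in the sense of distributions. For weak solutions $u,v$, Steklov averaging gives the usual chain rule
\begin{equation}
\label{chain}
\frac{d}{dt}\int_\Omega\Phi(x,u,v)\,dx=-\int_\Omega\big(a(\nabla u)\cdot\nabla[\Phi_u(x,u,v)]+a(\nabla v)\cdot\nabla[\Phi_v(x,u,v)]\big)\,dx,
\end{equation}
provided that $\Phi_u,\Phi_v$ are Lipschitz on bounded sets and vanish either for $u=v=0$ or for $x$ near $\partial\Omega$. We first recall the theory for integrable data.

\begin{lemma}
\label{lem1}
For $s\ge0$ and $f\in L^\infty(\Omega)$ there is a unique weak solution $u(t)=P_{s,t}f$ on $[s,\infty)$ with $u(s)=f$. Moreover,
\[
\|(P_{s,t}f-P_{s,t}g)^+\|_1\le\|(f-g)^+\|_1,\qquad\int_\Omega\Phi(P_{s,t}f)\,dx\le\int_\Omega\Phi(f)\,dx
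\]
for every convex $\Phi\ge0$ with $\Phi(0)=0$. The maps $P_{s,t}$ extend by continuity to $L^1(\Omega)$, and $t\mapsto P_{s,t}f$ is then the unique renormalized solution with initial value $f\in L^1(\Omega)$.
\end{lemma}
\begin{proof}
See \cite[Chapter 2]{L} for existence and \cite{BM,DPP} for the last assertion. The inequalities follow by testing with Lipschitz approximations of $\mathbf 1_{\{u>v\}}$ and $\Phi'(u)$.
\end{proof}

\begin{definition}
Let $\nu\in\MM_b(\Omega)$. A function $u\in C((0,T];L^1(\Omega))$ is a solution to (\ref{P}) if $u(t)=P_{s,t}u(s)$ for $0<s<t\le T$, and $u(t)^\pm\to\nu^\pm$ narrowly as $t\downarrow0$.
\end{definition}

Thus $u$ is a renormalized solution for positive times, and nothing is assumed about its rate of blow-up as $t\downarrow0$. The length that the equation associates with time $t$ and height $k$ is
\[
\ell(t,k)=(tk^{p-2})^{1/p}.
\]
It decreases geometrically along dyadic values of $k$, because $p<2$. The next estimates are of a standard kind (cf. \cite{BDGO,DH2}).

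\begin{lemma}
\label{lem2}
Let $u$ be a weak solution on $[0,\infty)$ with $\|u(0)\|_1\le m$, and let $k,t>0$. Then
\begin{equation}
\label{en}
\int_0^t\!\!\int_{\{|u|<k\}}|\nabla u|^p\le Cmk,\qquad\int_0^t\!\!\int_{\{|u|>k\}}|\nabla u|^{p-1}\le Cm\,\ell(t,k),
\end{equation}
\begin{equation}
\label{weak}
\Big|\int_\Omega\varphi\,(u(t)-u(0))\,dx\Big|\le C(m+|\Omega|)\,t^{1/p}\|\nabla\varphi\|_\infty,\qquad\varphi\in\Lip.
\end{equation}
If $u\ge0$ and $B$ is a cube of side $r$ with $2B\subset\Omega$, then
\begin{equation}
\label{cacc}
\int_0^t\!\!\int_{B\cap\{u<k\}}|\nabla u|^p\le C(k^2+tk^pr^{-p})|B|.
\end{equation}
\end{lemma}
\begin{proof}
Testing with the truncation of $u$ at $\pm k$ gives the first inequality in (\ref{en}). By H\"older's inequality, the integral of $|\nabla u|^{p-1}$ over $\{k<|u|\le2k\}$ is then at most $C(mk)^{1/p'}(tm/k)^{1/p}=Cm\ell(t,k)$. Summing over dyadic levels gives the second inequality. Taking $k=1$ we get $\int_0^t\int_\Omega|\nabla u|^{p-1}\le C(m+|\Omega|)t^{1/p}$, and (\ref{weak}) follows. For (\ref{cacc}), use (\ref{chain}) with $\Phi=\zeta^p((k-u)^+)^2$, where $\zeta$ is a cut-off function between $B$ and $2B$, and apply Young's inequality.
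\end{proof}

By continuity, (\ref{weak}) also holds for $u(0)\in L^1(\Omega)$. We shall use the following form of the Sobolev--Poincar\'e inequality. If $B$ is a cube of side $r$, $g\in W^{1,p}(B)$, $0\le g\le1$ and $|\{g>0\}|\le\vartheta|B|$ with $\vartheta\le1/2$, then
\begin{equation}
\label{sob}
|\{g=1\}|\le C\vartheta^{p/d}r^p\int_B|\nabla g|^p\,dx.
\end{equation}
Indeed, $\int_Bg^p\le C|\{g>0\}|^{1/d}\int_B|\nabla g^p|$ by the $W^{1,1}$ inequality, and H\"older's inequality gives (\ref{sob}).

The number $\alpha_*$ enters only through the following lemma.

\begin{lemma}
\label{lem3}
Let $\alpha_*<\alpha\le d$ and $m,c_0>0$. There are $\gamma,N_0,C>0$, depending only on these numbers and $d,p,\Lambda$, with the following property. Let $0<t\le1/2$, $k\ge t^{-N_0}$ and $r=k^\gamma\ell(t,k)$. If $u\ge0$ is a weak solution on $[0,\infty)$ such that $\|u(0)\|_1\le m$ and $\int_{2B\cap\Omega}u(0)\,dx\le c_0r^\alpha$ for all cubes $B$ of the grid $r{\mathbb Z}^d$, then
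\begin{equation}
\label{tail}
\frac1t\int_0^tk\,|\{u(s)>4k\}|\,ds\le Ck^{-\gamma}.
\end{equation}
\end{lemma}
\begin{proof}
Put $\beta=(\alpha-\alpha_*)(2-p)/(2p)$ and $\gamma=\beta p/(d(p+1))$, and extend $u$ by zero outside $\Omega$. We test the equation with a cut-off function between $B$ and $2B$, multiplied by an approximation of $\mathbf 1_{\{u>k\}}$. For $s\le t$ this gives
\[
k\,|B\cap\{u(s)>2k\}|\le\int_B(u(s)-k)^+\le c_0r^\alpha+e_B,\qquad e_B=\frac Cr\int_0^t\!\!\int_{2B\cap\{u>k\}}|\nabla u|^{p-1}.
\]
By (\ref{en}), $\sum_Be_B\le Ck^{-\gamma}$. Hence the cubes with $e_B\ge c_0r^\alpha$ contribute at most $Ck^{-\gamma}$ to the left side of (\ref{tail}).

In each remaining cube the set $\{u(s)>2k\}$ has density at most $\vartheta=2c_0r^{\alpha-d}/k$. With $\ell=\ell(t,k)\le k^{-(2-p)/p}$ and $N_0$ large,
\[
\vartheta\le2c_0\,\ell^{\alpha-d}/k=2c_0\,\ell^{\alpha-\alpha_*}t^{-1/(2-p)}\le2c_0k^{-\beta}\le1/2.
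\]
So (\ref{sob}) yields $k|B\cap\{u(s)>4k\}|\le C\vartheta^{p/d}r^pk^{1-p}\int_{B\cap\{u(s)<4k\}}|\nabla u(s)|^p$ for a.e. $s\le t$. By (\ref{en}), these cubes contribute at most $C\vartheta^{p/d}k^{\gamma p}\le Ck^{-\gamma}$.
\end{proof}

For $f\ge0$ let $E(f)=\int_\Omega f\log(1+f)\,dx$. The main work is done in the next lemma. It says that solutions whose entropy $E$ grows at most logarithmically as $t\downarrow0$ depend continuously on their initial values in a weak topology.

\begin{lemma}
\label{key}
Let $H\ge1$, $\ve\in(0,1)$, and let $K\subset\Omega$ be compact. There is $\delta>0$, depending only on $H,\ve,K,\Omega,d,p,\Lambda$, with the following property. Let $u,v\ge0$ be weak solutions on $[0,\infty)$ such that
\begin{enumerate}[\rm(a)]
\item $\|u(0)+v(0)\|_1\le H$ and $\int_{\Omega\setminus K}(u(0)+v(0))\,dx\le\ve$,
\item $E(u(t))+E(v(t))\le H\log(1/t)$ for $0<t\le1/2$,
\item $|\int_\Omega\varphi\,(u(0)-v(0))\,dx|\le\delta\|\nabla\varphi\|_\infty$ for $\varphi\in\Lip$.
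\end{enumerate}
Then $\|u(t)-v(t)\|_1\le c\ve$ for $t\ge\ve$, where $c$ depends only on $|\Omega|$.
\end{lemma}
\begin{proof}
In this proof $c$ depends only on $|\Omega|$, while $C$ may depend on $H,\ve,K,\Omega,d,p,\Lambda$. We use parameters
\[
\vartheta,\quad R,\quad\eta,\quad\kappa,\quad M,\quad N,\quad L,\quad n,\quad\delta,
\]
which are fixed in this order, independently of $u,v$. Among them $\vartheta,\eta,\kappa,\delta\le1/2$ are small and the others are large integers. Constants $C_R$ may also depend on $R$. Set
\[
w=u-v,\qquad S=u+v,\qquad G=|\nabla u|+|\nabla v|,\qquad
D(t)=\int_\Omega\Big(\frac{|\nabla u|^p}{\ve+u}+\frac{|\nabla v|^p}{\ve+v}\Big)dx.
\]
Every estimate written for $u$ holds for $v$ as well. We shall cover most of the mass of $S$ by cubes, show that $w^+$ and $w^-$ balance in these cubes, and then show that one of the two is negligible in them.

\smallskip
\emph{Step 1. Choice of a time.} Since $(r\log(1+r))''\ge\ve/(\ve+r)$, (b) and (\ref{chain}) give $\int_t^\infty D\le C\log(1/t)$ for $t\le1/2$. Put
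\[
I(\tau)=\tau D(\tau)+\int_0^\tau\frac t\tau D(t)\,dt,\qquad\Delta(\tau)=\|w(\eta\tau)\|_1-\|w(\tau)\|_1\ge0.
\]
By Fubini's theorem and the monotonicity of $\|w(t)\|_1$,
\[
\int_{e^{-2n}}^{e^{-n}}I(\tau)\frac{d\tau}\tau\le2\int_0^\infty\min(1,te^{2n})D(t)\,dt\le Cn,\qquad
\int_{e^{-2n}}^{e^{-n}}\Delta(\tau)\frac{d\tau}\tau\le H\log\frac1\eta.
\]
Hence there is $\tau\in[e^{-2n},e^{-n}]$ such that $u(\tau),v(\tau)\in W^{1,p}_0(\Omega)$ and
\begin{equation}
\label{time}
I(\tau)\le C,\qquad\Delta(\tau)\le\frac{3H}n\log\frac1\eta,\qquad\int_{\eta\tau}^\tau D\le\frac C\eta.
\end{equation}
The third inequality follows from the first. From now on $\ell(k)=\ell(\tau,k)$. For $t\le\tau$, two applications of H\"older's inequality give
\begin{equation}
\label{flux}
\int_0^t\!\!\int_{\{u>\ve\}}\frac{|\nabla u|^{p-1}}{\ell(u)}
=\tau^{-1/p}\int_0^t\!\!\int_{\{u>\ve\}}\Big(\frac{|\nabla u|^p}u\Big)^{1/p'}u^{1/p}
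\le C\tau^{-1/p}\int_0^tD^{1/p'}\le C\Big(\frac t\tau\Big)^{\frac{2-p}p}.
\end{equation}

Fix $\varphi_0\in\Lip$ with $\mathbf 1_K\le\varphi_0\le1$, let $K'$ be its support, and put $k_*=e^{2nH/\ve}$. By (a), (b) and (\ref{weak}), for large $n$ we have
\begin{equation}
\label{tight}
\|u(t)\|_1\le\|u(0)\|_1\le\int_{K'}u(\tau)\,dx+2\ve\quad(t\ge0),\qquad\|(u(\tau)-k_*)^+\|_1\le\ve.
\end{equation}

\smallskip
\emph{Step 2. The cubes.} For each $k\in\{\ve,2\ve,4\ve,\dots\}$ with $k\le k_*$, consider the cubes $B$ of the grid $\ell(k){\mathbb Z}^d$ that meet $K'$. If $n$ is large, then $4RB\subset\Omega$ for all of them. Select those for which $|B\cap\{S(\tau)>k\}|>\vartheta|B|$. List the finitely many selected cubes of all levels as $B_1,B_2,\dots$, with levels $k_1\ge k_2\ge\dots$. Then
\begin{equation}
\label{pack}
\sum_ik_i|B_i|\le\frac1\vartheta\sum_kk\,|\{S(\tau)>k\}|\le\frac{2H}\vartheta.
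\end{equation}
If a cube $B$ of level $k$ is not selected, then by (\ref{sob}),
\[
k\,|B\cap\{u(\tau)>2k\}|\le C\vartheta^{p/d}\,\frac\tau k\int_{B\cap\{k<u(\tau)<2k\}}|\nabla u(\tau)|^p\,dx.
\]
The sum of these quantities over all such $B$ and $k$ is at most $C\vartheta^{p/d}\tau D(\tau)$. We fix $\vartheta$ so that it is at most $\ve$.

Choose $\psi_i$ with $\mathbf 1_{B_i}\le\psi_i\le\mathbf 1_{RB_i}$ and $|\nabla\psi_i|\le C/(R\ell(k_i))$. Let $h(r)=\min((r-1)^+,1)$ for $r\le4$, and $h(r)=(1-\log(r/4)/\log M)^+$ for $r\ge4$. Set
\[
\Psi(x,r)=\max_i\psi_i(x)h(r/k_i),\qquad\Phi(x,r)=\int_0^r\Psi(x,r')\,dr',\qquad\omega(x)=\max\{k_i:x\in RB_i\},
\]
where the maximum of the empty set is $0$. Then $0\le\Phi(x,r)\le\min(r,4M\omega(x))$. Since $\Psi=1$ on $B_i\times[2k_i,4k_i]$, the choice of $\vartheta$ and (\ref{tight}) give
\[
\int_{K'}\big(u(\tau)-\Phi(x,u(\tau))\big)dx=\int_0^\infty\!\!\int_{K'\cap\{u(\tau)>r\}}(1-\Psi(x,r))\,dx\,dr\le(2|\Omega|+3)\ve.
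\]
At almost every point the gradient of $\Psi(x,u)$ equals that of one of the functions $\psi_ih(u/k_i)$. We have $h'(r)\ge-1/(r\log M)$, and $\ell(k_i)\ge\ell(u)$ whenever $h(u/k_i)\ne0$. Therefore (\ref{chain}), (\ref{time}) and (\ref{flux}) show that for $t\in[\eta\tau,\tau]$,
\[
\int_\Omega\Phi(x,u(\tau))\,dx-\int_\Omega\Phi(x,u(t))\,dx\le\frac CR+\frac C{\eta\log M}\le2\ve,
\]
by the choice of $R$ and $M$. Together with (\ref{tight}), the last two displays give $\|(u(t)-4M\omega)^+\|_1\le c\ve$. Consequently,
\begin{equation}
\label{high}
\int_{\{S(t)>16M\omega\}}S(t)\,dx\le c\ve,\qquad t\in[\eta\tau,\tau].
\end{equation}

\smallskip
\emph{Step 3. The two signs balance.} Put $\hat B_i=2RB_i$. A point belongs to at most $C_R$ of these cubes of any one level. Choose $\phi_i$ with $\mathbf 1_{RB_i}\le\phi_i\le\mathbf 1_{\hat B_i}$ and $|\nabla\phi_i|\le C/\ell(k_i)$, and let $\zeta_i=\phi_i\prod_{j<i}(1-\phi_j)$. Then
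\begin{equation}
\label{part}
\mathbf 1_{\{\omega>0\}}\le\sum_i\zeta_i\le1,\qquad\omega\le k_i\mbox{ on }\{\zeta_i>0\},\qquad\sum_i|\nabla\zeta_i|\le2\sum_i|\nabla\phi_i|\le\frac{C_R}{\ell(k_*)}.
\end{equation}
Let $t\le2\eta\tau$. Testing the equation for $w$ with $\sum_i\pm\zeta_i$ and using (c), we obtain
\[
\sum_i\Big|\int_\Omega\zeta_iw(t)\,dx\Big|\le\frac{C_R\,\delta}{\ell(k_*)}+C\sum_i\frac1{\ell(k_i)}\int_0^t\!\!\int_{\hat B_i}\big(|\nabla u|^{p-1}+|\nabla v|^{p-1}\big).
\]
We split the $i$-th integral of $|\nabla u|^{p-1}$ at the level $u=k_i$. Since $\sum_{k<u}1/\ell(k)\le C/\ell(u)$, (\ref{flux}) shows that the parts where $u>k_i$ contribute at most $C_R\eta^{(2-p)/p}$ in total. By (\ref{cacc}),
\begin{equation}
\label{low}
\int_0^\tau\!\!\int_{\hat B_i\cap\{u<k\}}|\nabla u|^p\le C_R\,k^pk_i^{2-p}|B_i|,\qquad0<k\le k_i.
\end{equation}
So, by H\"older's inequality, the part where $u\le k_i$ contributes at most
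\[
C_R\,\ell(k_i)^{-1}(\eta\tau|B_i|)^{1/p}(k_i^2|B_i|)^{1/p'}=C_R\,\eta^{1/p}k_i|B_i|.
\]
In view of (\ref{pack}), we can choose $\eta$ depending on $\vartheta,R$, and at the very end $\delta$, so that
\begin{equation}
\label{bal}
\sum_i\Big|\int_\Omega\zeta_iw(t)\,dx\Big|\le2\ve,\qquad t\le2\eta\tau.
\end{equation}
We also fix $\kappa$ so that $\kappa\sum_ik_i|\hat B_i|\le\ve$.

\smallskip
\emph{Step 4. The sign of $w$ has small energy.} Let $z=w/(\ve+S)\in(-1,1)$ and $z_0=\kappa/(17M)$. Let $\chi$ be the odd continuous function which equals $0$ on $[0,z_0e^{-L}]$ and $1$ on $[z_0,1]$, and has derivative $1/(Lr)$ in between. Define $\beta$ by $\beta''=(\chi')^2$ and $\beta(0)=\beta'(0)=0$. Then
\begin{equation}
\label{beta}
\beta'(1)\le e^L/z_0,\qquad0\le\beta'(1)|z|-\beta(z)\le\int_0^1r\beta''(r)\,dr=1/L.
\end{equation}
By (\ref{chain}),
\[
\frac d{dt}\int_\Omega(\ve+S)\beta(z)\,dx=-\int_\Omega\beta''(z)X\,dx,\qquad
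X=\big((1-z)a(\nabla u)-(1+z)a(\nabla v)\big)\cdot\nabla z.
\]
Since $(\ve+S)\nabla z=\nabla w-z\nabla S$, conditions (\ref{A1}), (\ref{A2}) and Young's inequality yield
\begin{align*}
(\ve+S)X&\ge\Lambda^{-1}G^{p-2}|\nabla w|^2-C|z|G^{p-1}|\nabla w|-Cz^2G^p\\
&\ge C^{-1}(\ve+S)^2G^{p-2}|\nabla z|^2-Cz^2G^p.
\end{align*}
Here all terms are read as zero where $G=0$. We integrate over $(\eta\tau,\tau)$ and use (\ref{time}), (\ref{beta}) and $z^2\beta''(z)\le L^{-2}$. This gives
\[
\int_{\eta\tau}^\tau\!\int_\Omega(\ve+S)G^{p-2}|\nabla\chi(z)|^2\le C\Big(\frac{e^L}{z_0}\Delta(\tau)+\frac1{\eta L}\Big).
\]
By H\"older's inequality with exponents $2/p$ and $2/(2-p)$, and by (\ref{time}) again,
\begin{equation}
\label{Theta}
\Theta:=\int_{\eta\tau}^\tau\!\int_\Omega(\ve+S)^{p-1}|\nabla\chi(z)|^p\le C\eta^{\frac p2-1}\Big(\frac{e^L\log(1/\eta)}{z_0\,n}+\frac1{\eta L}\Big)^{p/2}.
\end{equation}
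Thus $\Theta$ is as small as we wish if first $L$ and then $n$ are large.

\smallskip
\emph{Step 5. One sign is negligible.} Let $\lambda$ be the continuous function which equals $0$ on $[0,2^{-N}\kappa]$ and $1$ on $[\kappa,\infty)$, and is affine in $\log r$ in between. The function $g_i=\chi(z)\lambda(S/k_i)$ equals $\pm1$ on the sets
\[
A_i^\pm(t)=\{x\in\hat B_i:\ \pm w(t,x)>\kappa k_i,\ S(t,x)\le16Mk_i\}.
\]
One of the functions $g_i^+$, $g_i^-$ vanishes on at least half of $\hat B_i$. Hence, by (\ref{sob}),
\[
k_i\min_\pm|A_i^\pm(t)|\le C_R\,\tau k_i^{p-1}\int_{\hat B_i}\big(|\nabla\lambda(S/k_i)|^p+\lambda(S/k_i)^p|\nabla\chi(z)|^p\big)dx.
\]
Applying (\ref{low}) to $u$ and $v$ with $k=2^{-j}\kappa k_i$, $0\le j<N$, we get
\[
k_i^{p-1}\int_0^\tau\!\!\int_{\hat B_i}|\nabla\lambda(S/k_i)|^p\le C_RN^{1-p}k_i|B_i|.
\]
Moreover, $\sum_ik_i^{p-1}\mathbf 1_{\hat B_i}\lambda(S/k_i)^p\le C_R(2^NS/\kappa)^{p-1}$. Therefore, by (\ref{pack}),
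\[
\frac1{\eta\tau}\int_{\eta\tau}^{2\eta\tau}\sum_ik_i\min_\pm|A_i^\pm(t)|\,dt\le\frac{C_R}\eta\Big(\frac{N^{1-p}}\vartheta+\Big(\frac{2^N}\kappa\Big)^{p-1}\Theta\Big).
\]
We choose $N$, $L$, $n$ so that the right side is at most $\ve/M$ and $e^{-n}\le\ve$. Fix $t\in[\eta\tau,2\eta\tau]$ at which the integrand is at most $\ve/M$. At this time, by (\ref{part}),
\[
\int_\Omega\zeta_iw^\pm\,dx\le\kappa k_i|\hat B_i|+16Mk_i|A_i^\pm|+\int_{\{S>16M\omega\}}\zeta_iS\,dx.
\]
Since $\int\zeta_i|w|=|\int\zeta_iw|+2\min_\pm\int\zeta_iw^\pm$, it follows from (\ref{high}) and (\ref{bal}) that $\sum_i\int\zeta_i|w|\le c\ve$. The integral of $|w|$ over $\{\omega=0\}$ is also at most $c\ve$, by (\ref{high}). Hence $\|w(t)\|_1\le c\ve$. As $t\le\ve$, Lemma \ref{lem1} completes the proof.
\end{proof}

Step 3 is in the spirit of the local mass estimate of Herrero and Pierre \cite{HP}. Test functions depending on the ratio of two solutions are also used in \cite{DKM}, and a related device appears in \cite{H}. There, homogeneity makes the counterpart of the integral in (\ref{Theta}) finite. Here the ratio produces the error term $z^2G^p$, and it is the entropy bound (b) that keeps this term under control.

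\begin{proposition}
\label{prop}
Let $\nu\in\MM_b(\Omega)$ satisfy {\rm(\ref{D})}. Let $0\le s_n\to0$, and let $f_n,g_n\in L^1(\Omega)$ be such that $f_n^\pm\to\nu^\pm$ and $g_n^\pm\to\nu^\pm$ narrowly. Put
\[
u_n(t)=P_{s_n,s_n+t}f_n,\qquad v_n(t)=P_{s_n,s_n+t}g_n.
\]
If $\{u_n(t)\}$ and $\{v_n(t)\}$ are uniformly integrable for every $t>0$, then $\|u_n(t)-v_n(t)\|_1\to0$ for every $t>0$.
\end{proposition}
\begin{proof}
Assume first that $f_n,g_n$ are nonnegative and bounded, that $\nu$ has compact support in $\Omega$, and that for some $\alpha\in(\alpha_*,d]$ and $c_1>0$,
\begin{equation}
\label{frost}
\nu(B)\le c_1r^\alpha\quad\mbox{for every cube $B$ of side $r$.}
\end{equation}
For fixed $t$ and $k$, Lemma \ref{lem3} involves only finitely many cubes. Hence it applies to $u_n$ and $v_n$ for large $n$, with $c_0=2^{d+1}c_1$. Fix $k'>0$, multiply (\ref{tail}) by $\log(2+k)$, and sum over the levels $k=2^jt^{-N_0}\le k'$. The levels below $4t^{-N_0}$ are controlled by the mass. We obtain
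\begin{equation}
\label{ent}
\limsup_{n\to\infty}\frac1t\int_0^t\big(E(u_n(s)\wedge k')+E(v_n(s)\wedge k')\big)ds<H_0\log\frac1t,\qquad0<t\le\frac12,
\end{equation}
with $H_0$ independent of $t$ and $k'$.

Let $\theta\le1/4$ be a power of $1/2$. By uniform integrability at time $\theta/2$ and Lemma \ref{lem1}, there is $k'$ such that
\begin{equation}
\label{cut}
\|(u_n(t)-k')^+\|_1+\|(v_n(t)-k')^+\|_1\le\theta\qquad\mbox{for all $n$ and $t\ge\theta/2$.}
\end{equation}
For large $n$, each of the intervals $(t/2,t)$, $t=\theta,2\theta,\dots,1/2$, contains a time at which the integrand in (\ref{ent}) is at most $2H_0\log(1/t)$. Let $\theta_n$ be such a time in $(\theta/2,\theta)$, and put
\[
\tilde u_n(t)=P_{s_n+\theta_n,\,s_n+\theta_n+t}\,(u_n(\theta_n)\wedge k')\le u_n(\theta_n+t)\wedge k'.
\]
Define $\tilde v_n$ in the same way. Since $E(\tilde u_n(t))+E(\tilde v_n(t))$ is nonincreasing, this pair satisfies condition (b) of Lemma \ref{key} with some $H$ independent of $\theta$ and $n$. We may assume that $H\ge\sup_n\|f_n+g_n\|_1$.

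Let $K\subset\Omega$ be a compact neighbourhood of the support of $\nu$, let $\ve\in(0,1)$, and take $\delta$ from Lemma \ref{key}. Note that $\delta$ is not affected by time shifts of $a$. By the Arzel\`a--Ascoli theorem, $\int\varphi(f_n-g_n)\to0$ uniformly for $\varphi\in\Lip$ with $\|\nabla\varphi\|_\infty\le1$. Together with (\ref{weak}) and (\ref{cut}), this shows that (a) and (c) hold if $\theta\le\ve$ is small and $n$ is large. Hence $\limsup_n\|u_n(t)-v_n(t)\|_1\le(c+1)\ve$ for $t\ge2\ve$, which proves the assertion in this case.

Next assume only that $f_n,g_n\ge0$. The set of points at which $\liminf_{r\downarrow0}\log\nu(B(x,r))/\log r\le\alpha_*$ is empty if $\alpha_*<0$, and otherwise has Hausdorff dimension at most $\alpha_*$ (see \cite[Proposition 2.3]{F}). By (\ref{D}) it is $\nu$-null. So $\nu$ is carried by the increasing union of the sets
\[
\{x:\ \nu(B(x,r))\le jr^{\alpha_*+1/j}\mbox{ for }0<r\le1\},\qquad j\ge1.
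\]
Thus for every $\ve>0$ there is a compact $K\subset\Omega$ such that $\nu(\Omega\setminus K)\le\ve$ and $\nu_{|K}$ satisfies (\ref{frost}), with $\alpha=0$ if $\alpha_*<0$. Multiply $f_n,g_n$ by continuous functions with values in $[0,1]$ which decrease to $\mathbf 1_K$ slowly enough, and truncate them at high enough levels. We obtain smaller bounded data converging narrowly to $\nu_{|K}$. The corresponding solutions are smaller, hence uniformly integrable. By the first part and Lemma \ref{lem1}, $\limsup_n\|u_n(t)-v_n(t)\|_1\le2\ve$.

In the general case let $u_n^{(\pm)}(t)=\pm P_{s_n,s_n+t}(\pm f_n^\pm)$, and define $v_n^{(\pm)}$ likewise. These are nonnegative solutions for the fields $\pm a(t,x,\pm\xi)$, both of which satisfy (\ref{A1}) and (\ref{A2}). Since $u_n^{(\pm)}\ge u_n^\pm$,
\[
\sum_\pm\|u_n^{(\pm)}(t)-u_n(t)^\pm\|_1\le\|f_n\|_1-\|u_n(t)\|_1.
\]
By (\ref{weak}), the upper limit in $n$ of the right side tends to $0$ as $t\downarrow0$. Therefore the quantity $\lim_k\limsup_n\|(u_n^{(\pm)}(t)-k)^+\|_1$ tends to $0$ as $t\downarrow0$. It is nonincreasing in $t$, so it vanishes identically. The same holds for $v_n^{(\pm)}$. By the case already treated, $\|u_n^{(\pm)}(t)-v_n^{(\pm)}(t)\|_1\to0$. Hence the nonincreasing function $t\mapsto\limsup_n\|u_n(t)-v_n(t)\|_1$ tends to $0$ as $t\downarrow0$, and so it is zero.
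\end{proof}

Let $\{j_n\}$ be a sequence of standard mollifiers on $\BR^d$.

\begin{theorem}
\label{main}
Let $1<p<2$ and let $a$ satisfy {\rm(\ref{A1})} and {\rm(\ref{A2})}. If $\nu\in\MM_b(\Omega)$ satisfies {\rm(\ref{D})}, then {\rm(\ref{P})} has exactly one solution $u$, and
\[
P_{0,t}(\nu*j_n)\to u(t)\quad\mbox{in $L^1(\Omega)$, locally uniformly in $t\in(0,T]$.}
\]
If $\nu'$ also satisfies {\rm(\ref{D})} and $u'$ is the corresponding solution, then
\[
\|(u(t)-u'(t))^+\|_1\le(\nu-\nu')^+(\Omega),\qquad t\in(0,T].
\]
\end{theorem}
\begin{proof}
If $u,v$ are solutions, we apply Proposition \ref{prop} with $0<s_n\to0$, $f_n=u(s_n)$ and $g_n=v(s_n)$. Since $u(s_n+t)\to u(t)$ and $v(s_n+t)\to v(t)$ in $L^1(\Omega)$ for $t<T$, we get $u=v$.

To prove existence, let $f_n$ be the restriction of $\nu*j_n$ to $\Omega$ and let $u_n(t)=P_{0,t}f_n$. Then $f_n^\pm\to\nu^\pm$ narrowly and $f_n^\pm\le\nu^\pm*j_n$. If a nonnegative measure satisfies (\ref{frost}), then so do all its mollifications, with the same constants. For the corresponding solutions $U_n$, Lemmas \ref{lem1} and \ref{lem3} give
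\[
\|(U_n(t)-4k)^+\|_1\le\frac1t\int_0^t\|(U_n(s)-4k)^+\|_1\,ds\le Ck^{-\gamma},\qquad t\le1/2,\quad k\ge t^{-N_0}.
\]
As we saw above, $\nu^\pm$ are limits in total variation of such measures. So by Lemma \ref{lem1}, $\{u_n(t)\}$ is uniformly integrable for every $t>0$.

Applying Proposition \ref{prop} to pairs of subsequences, we see that $\{u_n(t)\}$ is a Cauchy sequence in $L^1(\Omega)$. By Lemma \ref{lem1} the convergence is locally uniform in $t>0$, and the limit satisfies $u(t)=P_{s,t}u(s)$. By (\ref{weak}), $\int\varphi u(t)\,dx\to\int\varphi\,d\nu$ as $t\downarrow0$ for $\varphi\in\Lip$. Since $\|u(t)\|_1\le|\nu|(\Omega)$, it follows that $u(t)^\pm\to\nu^\pm$ narrowly. The last assertion is obtained by passing to the limit in Lemma \ref{lem1}.
\end{proof}

\begin{remark}
Suppose that $\nu\ge0$ is singular with respect to Lebesgue measure, and let $u\ge0$ be any solution to (\ref{P}). Then $u(t)\to0$ in measure as $t\downarrow0$, so the renormalized equation holds on $(0,T)$ with initial value zero. The datum is recovered from the energy at high levels:
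\[
\lim_{k\to\infty}\frac1k\int_{\{k<u<2k\}}\varphi\,a(\nabla u)\cdot\nabla u\,dt\,dx=\int_\Omega\varphi(0,\cdot)\,d\nu,\qquad\varphi\in C(\bar Q).
\]
For $\varphi\in C_c^\infty([0,T)\times\Omega)$ this follows by comparing the renormalized equation with the distributional one, since $a(\nabla u)$ is integrable by Lemma \ref{lem2}. It extends to all $\varphi$ because the measures on the left have mass at most $\nu(\Omega)$. After a shift of time, this is the condition by which the concentrated measure $\delta_{t_0}\otimes\nu$ is prescribed in \cite{Pe}.
\end{remark}

\section{Optimality of the dimension bound}
\label{sec3}

In this section $1<p\le2d/(d+1)$, so that $q=p/(2-p)\in(1,d]$ and $\alpha_*=d-q$. We write $A\asymp B$ if $A/B$ lies between two positive constants. The first lemma provides a coordinate which reduces the equation to one space dimension.

\begin{lemma}
\label{geo}
There exist a compact set $K\subset\Omega$ with $\dim_HK=\alpha_*$, a probability measure $\nu$ on $K$, a number $y_0\in(0,1/2)$, a Lipschitz function $y:\Omega\to[0,y_0]$ with $K=\{y=0\}$ and $O:=\{y<y_0\}\Subset\Omega$, and a field $b\in L^1(O)^d$ such that
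\begin{enumerate}[\rm(i)]
\item $\dyw b=0$ in $O\setminus K$, and $b\cdot\nabla y=1$ a.e. in $O$;
\item $|\nabla y|\asymp|b|^{-1}\asymp y^{1-1/q}\log(1/y)$ a.e. in $O$;
\item $|\{y<r\}|=r$ for $0<r\le y_0$, and if $U_n\ge0$ and $U_n(r)\,dr\to\delta_0$ narrowly on $[0,y_0]$, then $\mathbf 1_OU_n(y)\to\nu$ narrowly.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $m=\lceil q\rceil\in[2,d]$, $\beta=m-q\in[0,1)$ and $N(r)=r^{-\beta}\log^q(1/r)$. Define $l_j\in(0,1)$ by $N(l_j)=2^{j+j_0}$. Then $l_{j+1}/l_j\to2^{-1/\beta}<1/2$, the limit being $0$ if $\beta=0$. So for large $j_0$ the numbers $g_j=l_j-2l_{j+1}$ satisfy $g_j\asymp l_j$ and $g_{j+1}\le g_j/2$. Let ${\mathcal C}\subset\BR$ be the Cantor set whose $j$-th generation consists of $2^j$ intervals of length $l_j$, each with a middle gap of length $g_j$. Its dimension is $\lim_j\log2^j/\log(1/l_j)=\beta$. For $x=(x_1,x')\in\BR\times\BR^{m-1}$ put
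\[
\delta(x_1)=\operatorname{dist}(x_1,{\mathcal C}),\qquad R(x)=\delta(x_1)+|x'|,\qquad V(r)=|\{R<r\}|.
\]
If $g_j<2r\le g_{j-1}$, then $\{\delta<r\}$ consists of $2^j\asymp N(r)$ intervals of length $l_j+2r\asymp r$, on which $\delta$ has the same profile. Hence, for $r\le r_0$ with $r_0$ small,
\begin{equation}
\label{vol}
V(r)\asymp r^q\log^q(1/r),\qquad V'(r)\asymp V(r)/r\asymp V(r)^{1-1/q}\log(1/V(r)).
\end{equation}

Let $F(\cdot,r)$ be the distribution function of the probability density on $\BR$ proportional to $\rho^{m-2}\mathbf 1_{\{\rho>0\}}$, where $\rho=r-\delta(x_1)$. We claim that
\begin{equation}
\label{quant}
|\partial_rF|\le C\,\partial_{x_1}F\quad\mbox{a.e. in }\{\rho>0\}.
\end{equation}
On each of the $2^j$ intervals, $F=2^{-j}(i+F_0)$ with an integer $i$ and $F_0=J(x_1,r)/J(r)$. Here $J(r)\asymp r^{m-1}$ is the integral of $\rho^{m-2}$ over the interval, and $J(x_1,r)$ is the integral over its part to the left of $x_1$. We have $\partial_{x_1}F_0=\rho^{m-2}/J(r)$ and $0\le\partial_rJ(x_1,r)\le J'(r)\le Cr^{m-2}$. This proves (\ref{quant}) if $\rho\ge r/2$. If $\rho<r/2$, then $\delta(x_1)>g_{j+1}/2$, so $x_1$ lies outside the interval of generation $j$ or in its middle gap. By symmetry, $F_0$ then differs from $0$, $1$ or $1/2$ by
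\[
\pm\frac{\rho^{m-1}-\rho_0^{m-1}}{(m-1)J(r)},\qquad\mbox{where }\rho_0=0\mbox{ or }\rho_0=r-g_j/2\in[0,\rho].
\]
Differentiating in $r$ gives (\ref{quant}) in this case too.

For a nondyadic $\sigma\in(0,1)$, the equation $F(X,r)=\sigma$ has a unique solution $X=X(r)$. It is continuous in $r$, and uniformly Lipschitz by (\ref{quant}). Choose $\sigma\in(0,1)$ and a unit vector $\theta\in\BR^{m-1}$ independently and uniformly at random, and put
\[
\gamma(r)=\big(X(r),(r-\delta(X(r)))\theta\big),\qquad0\le r\le r_0.
\]
These curves are uniformly Lipschitz and $R(\gamma(r))=r$. In polar coordinates for $x'$ we see that
\begin{equation}
\label{coarea}
\int_{\{R<r_0\}}\varphi\,dx=\int_0^{r_0}{\mathbb E}\,\varphi(\gamma(r))\,V'(r)\,dr.
\end{equation}
Let $K={\mathcal C}\times\{0\}$ and $y=V(R\wedge r_0)$, let $\nu$ be the law of $\gamma(0)$, and define $b$ by
\[
\int b\cdot\phi\,dx={\mathbb E}\int_0^{r_0}\phi(\gamma(r))\cdot\gamma'(r)\,dr
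\]
for bounded vector fields $\phi$. Then $\dyw b=\nu$ in $\{R<r_0\}$. By (\ref{coarea}), $|b|\le C/V'(R)$ and $b\cdot\nabla R=1/V'(R)$ a.e. Since $|\nabla R|=\sqrt2$ a.e., (\ref{vol}) and (\ref{coarea}) give (i)--(iii) in $\BR^m$.

Finally, append to $\gamma$ a constant point, uniformly distributed on the torus ${\mathbb T}^{d-m}$. The product of this torus and a box in $\BR^m$ has a smooth bi-Lipschitz embedding into $\Omega$ with constant Jacobian. To obtain it, apply the map $(\theta,s)\mapsto\sqrt{c+s}\,e^{i\theta}$, with $c$ large, $d-m$ times, and then a similarity. We transport $K$, $R$ and the curves by this embedding, multiply $V$ by the appropriate constant, and define $y,\nu,b$ as before. Then $\dim_HK=\beta+d-m=\alpha_*$.
\end{proof}

\begin{theorem}
\label{example}
Let $1<p\le2d/(d+1)$, and let $\nu$ be the measure of Lemma \ref{geo}. There is a field $a$ satisfying {\rm(\ref{A1})} and {\rm(\ref{A2})} for which {\rm(\ref{P})} has infinitely many nonnegative solutions.
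\end{theorem}
\begin{proof}
Put $\lambda=1/(2-p)$, so that $\lambda(p-1)=\lambda-1>0$. Fix $0<t_0\le\min(1,T)$ with $t_0\log(2/y_0)\le1/3$. For $0<t\le t_0$ and $0<y\le y_0$ write
\[
z=t\log(1/y),\qquad r=ye^{1/t},\qquad\phi(r)=2-r^{(2-p)/(p-1)},
\]
so that $z=1+t\log(1/r)$. Define a density $U$ and a flux $f$ by
\[
(U,f)=
\begin{cases}
\big(\lambda tz^{\lambda-1}/y,\ \ \lambda z^\lambda/t\big)&\mbox{if }z\le1,\\[2pt]
\big(\lambda te^{1/t}\phi(r),\ \ \lambda r\phi(r)z^p/t\big)&\mbox{if }z\ge1.
\end{cases}
\]
(The first line imitates the classical cusp solution $2t/(|x|\log|x|)^2$ of the planar logarithmic diffusion equation.) Both functions are continuous. We have $-y^2U_y\asymp tz^{\lambda-1}$ for $z<1$ and $-y^2U_y\asymp tr^{1/(p-1)}$ for $z>1$. In both cases
\begin{equation}
\label{struct}
U_y<0,\qquad f\asymp\log^p(1/y)\,(y^2|U_y|)^{p-1}.
\end{equation}
Moreover, $U_t+f_y=0$ for $z<1$, and
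\[
U_t+f_y=\lambda e^{1/t}\Big(\phi+\partial_r\Big[r\phi\,\frac{z^p-1}t\Big]\Big)\qquad\mbox{for }z>1.
\]
Since $dy=e^{-1/t}dr$ and the expression in parentheses is $O((1+\log(1/r))^p)$, the integral $\int|U_t+f_y|\,dy$ is bounded in $t$. We now multiply $U$ by $\chi^{p'}$ and $f$ by $\chi$, where $\chi=\min(1,2-2y/y_0)$, and keep the same letters. This preserves (\ref{struct}) and the bound on the integral.

Let $g\in C^2(\BR)$ be such that $g-1$ is supported in $(1/3,2/3)$, $|g-1|+|g'|\le1/2$, and $\int_0^1(g-1)z^{\lambda-1}dz=0$. Put
\[
U^g=g(z)U,\qquad f^g=\varrho f,\qquad\varrho=g(z)+\frac{tg'(z)}{1+(\lambda-1)t/z}\in\Big[\frac12,\frac32\Big].
\]
Then $U^g_y=\varrho\,U_y$. On the support of $g'$ we have $Uz_t+fz_y=0$, and therefore
\[
U^g_t+f^g_y=g\,(U_t+f_y)+\partial_y\Big[\frac{\lambda z^\lambda g'(z)}{1+(\lambda-1)t/z}\Big].
\]
Hence $\int|U^g_t+f^g_y|\,dy\le C_g$ for $t\le t_0$.

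Set $\bar u^g=U^g(t,y(x))$ and $F^g=-f^g(t,y(x))\,b(x)$, both extended by zero outside $O$. The function $f^g(t,\cdot)$ is absolutely continuous and vanishes at $0$ and $y_0$. So Lemma \ref{geo}(i) and (iii) give
\begin{equation}
\label{approx}
\bar u^g_t-\dyw F^g=h^g\quad\mbox{in }(0,t_0)\times\Omega,\qquad\|h^g(t)\|_1\le C_g.
\end{equation}
By Lemma \ref{geo}(ii), relation (\ref{struct}) means that $c:=f\,|\nabla y|^{-p}|U_y|^{1-p}\asymp1$. In particular $|\nabla\bar u^g|^{p-1}\asymp f/|\nabla y|$, so $\bar u^g$ is bounded and Lipschitz in $x$, uniformly for $t$ away from $0$.

We now define $a$. Write $\bar u,F$ for the functions corresponding to $g\equiv1$, and let
\[
A=|\nabla y|^2\,b\otimes b+I-\frac{\nabla y\otimes\nabla y}{|\nabla y|^2},\qquad|\xi|_A^2=A\xi\cdot\xi.
\]
By Lemma \ref{geo}, $A$ is symmetric, bounded and uniformly positive definite. Also $A\nabla y=|\nabla y|^2b$, whence $|\nabla\bar u|_A=|\nabla\bar u|$ and $F=c|\nabla\bar u|^{p-2}A\nabla\bar u$. Choose $\psi\in C^1(0,\infty)$ with $\psi=1$ on $[1/2,3/2]$ and $\psi(s)\asymp(s\psi(s))'\asymp s^{p-2}$. Put
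\[
a(t,x,\xi)=c\,|\nabla\bar u|^{p-2}\,\psi\Big(\frac{|\xi|_A}{|\nabla\bar u|}\Big)A\xi
\]
at the points of $(0,t_0)\times O$ where $\nabla\bar u\ne0$, and $a=|\xi|^{p-2}\xi$ elsewhere. The matrix $D_\xi a$ is symmetric with eigenvalues $\asymp|\xi|^{p-2}$, which implies (\ref{A1}) and (\ref{A2}). Since $\nabla\bar u^g=\varrho\nabla\bar u$, we have $a(\nabla\bar u^g)=\varrho F=F^g$ for every admissible $g$.

The $L^1$ contraction estimate, applied to (\ref{approx}), now gives
\[
\|P_{s,t}\bar u^g(s)-\bar u^g(t)\|_1\le C_g(t-s),\qquad0<s<t\le t_0.
\]
Hence $\|P_{s',t}\bar u^g(s')-P_{s,t}\bar u^g(s)\|_1\le C_gs$ whenever $s'<s\le\min(t,t_0)$. So $u^g(t)=\lim_{s\downarrow0}P_{s,t}\bar u^g(s)$ exists and is nonnegative. It satisfies $u^g(t)=P_{s,t}u^g(s)$, and $\|u^g(t)-\bar u^g(t)\|_1\le C_gt$ for $t\le t_0$.

For $z<1$ and $y<y_0/2$ we have $U^g\,|dy|=\lambda g(z)z^{\lambda-1}|dz|$, and the remaining mass of $U^g$ is $O(t)$. Thus $U^g(t,y)\,dy\to\delta_0$ as $t\downarrow0$, and by Lemma \ref{geo}(iii), $u^g$ solves (\ref{P}). Finally,
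\[
\lim_{t\downarrow0}\|u^{g_1}(t)-u^{g_2}(t)\|_1=\lambda\int_0^1|g_1-g_2|\,z^{\lambda-1}dz,
\]
so different functions $g$ give different solutions.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{BN} M.-F. Bidaut-V\'eron, Q.-H. Nguyen, Stability properties for quasilinear parabolic equations with measure data, J. Eur. Math. Soc. 17 (2015) 2103--2135.

\bibitem{BM} D. Blanchard, F. Murat, Renormalised solutions of nonlinear parabolic problems with $L^1$ data: existence and uniqueness, Proc. Roy. Soc. Edinburgh Sect. A 127 (1997) 1137--1152.

\bibitem{BDGO} L. Boccardo, A. Dall'Aglio, T. Gallou\"et, L. Orsina, Nonlinear parabolic equations with measure data, J. Funct. Anal. 147 (1997) 237--258.

\bibitem{BF} H. Brezis, A. Friedman, Nonlinear parabolic equations involving measures as initial conditions, J. Math. Pures Appl. 62 (1983) 73--97.

\bibitem{DKM} C. De Filippis, T. Kuusi, G. Mingione, SOLA are unique, arXiv:2612.27173.

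\bibitem{DH1} E. DiBenedetto, M.A. Herrero, On the Cauchy problem and initial traces for a degenerate parabolic equation, Trans. Amer. Math. Soc. 314 (1989) 187--224.

\bibitem{DH2} E. DiBenedetto, M.A. Herrero, Non-negative solutions of the evolution $p$-Laplacian equation. Initial traces and Cauchy problem when $1<p<2$, Arch. Rational Mech. Anal. 111 (1990) 225--290.

\bibitem{DPP} J. Droniou, A. Porretta, A. Prignet, Parabolic capacity and soft measures for nonlinear equations, Potential Anal. 19 (2003) 99--161.

\bibitem{F} K. Falconer, Techniques in Fractal Geometry, Wiley, Chichester, 1997.

\bibitem{H} T. Hara, Uniqueness of renormalized solutions to the $p$-Laplace equation with measure data, arXiv:2612.27972.

\bibitem{HP} M.A. Herrero, M. Pierre, The Cauchy problem for $u_t=\Delta u^m$ when $0<m<1$, Trans. Amer. Math. Soc. 291 (1985) 145--158.

\bibitem{KV} S. Kamin, J.L. V\'azquez, Fundamental solutions and asymptotic behaviour for the $p$-Laplacian equation, Rev. Mat. Iberoamericana 4 (1988) 339--354.

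\bibitem{KR} T. Klimsiak, A. Rozkosz, On the structure of diffuse measures for parabolic capacities, C. R. Math. Acad. Sci. Paris 357 (2019) 443--449.

\bibitem{L} J.-L. Lions, Quelques m\'ethodes de r\'esolution des probl\`emes aux limites non lin\'eaires, Dunod, Paris, 1969.

\bibitem{Pe} F. Petitta, Renormalized solutions of nonlinear parabolic equations with general measure data, Ann. Mat. Pura Appl. 187 (2008) 563--604.

\bibitem{PPP} F. Petitta, A.C. Ponce, A. Porretta, Diffuse measures and nonlinear parabolic equations, J. Evol. Equ. 11 (2011) 861--905.

\bibitem{Pi1} M. Pierre, Uniqueness of the solutions of $u_t-\Delta\varphi(u)=0$ with initial datum a measure, Nonlinear Anal. 6 (1982) 175--187.

\bibitem{Pi2} M. Pierre, Nonlinear fast diffusion with measures as data, in: Nonlinear Parabolic Equations: Qualitative Properties of Solutions, Pitman Res. Notes Math. Ser. 149, Longman, Harlow, 1987, 179--188.

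\end{thebibliography}

\end{document}
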